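\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}
\newcommand\QED{\hfill $\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short existence proof for a hydrogen storage model]
{A short existence proof for a hydrogen storage model with full energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonetti, Colli and Lauren\c cot proved that a phase transition model for hydrogen storage in metal hydrides has a global weak solution when the quadratic dissipation is kept in the energy balance. Their argument removes a viscosity from a regularized system, whose solvability is the subject of a separate paper. We obtain the same theorem, with the same assumptions and regularity, by applying Schauder's theorem once to the original system. The fixed point map consists of an obstacle problem and two linear equations, and a one-sided estimate provides an invariant set on the whole time interval. The proof relies only on textbook results and works in every space dimension.
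\end{abstract}

\maketitle

\section{Introduction}

Fix a time $T>0$ and a bounded open set $\Omega\subset\RR^N$, $N\ge1$, with smooth boundary $\Gamma$. This note concerns the following system in $Q:=\Omega\times(0,T)$:
\begin{gather}
\partial_t e-\Delta\theta=-h(\theta)\partial_t\chi+\mu(\partial_t\chi)^2,\label{s1}\\
e=\psi(\theta,\chi):=\theta-\chi\,g(\theta),\qquad g(\theta):=h(\theta)-\theta h'(\theta),\label{s2}\\
\mu\,\partial_t\chi-\Delta\chi+\xi=h(\theta)-\log u,\label{s3}\\
\xi\in\beta(\chi):=\partial I_{[0,1]}(\chi)+\log(1+\chi),\label{s4}\\
\partial_t u-\Delta p=0,\qquad p=(1+\chi)u.\label{s5}
\end{gather}
The boundary and initial conditions are
\begin{gather}
\partial_n\theta=\partial_n\chi=\partial_n p+\gamma p=0\quad\text{on }\Gamma\times(0,T),\label{s6}\\
e(0)=e_0,\quad\chi(0)=\chi_0,\quad u(0)=u_0\quad\text{in }\Omega.\label{s7}
\end{gather}
These equations go back to Bonetti, Fr\'emond and Lexcellent \cite{bfl}, who used Fr\'emond's theory of microscopic motions \cite{Fremond} to describe a metal that absorbs hydrogen. The unknowns $\theta$, $p$ and $u$ are the temperature, the pressure and the normalized hydrogen density. The volume fraction $\chi$ of one of two solid phases is confined to $[0,1]$ by the subdifferential of the indicator function $I_{[0,1]}$. Equations \eqref{s1}, \eqref{s3} and \eqref{s5} are the balances of energy, microscopic forces and mass. Throughout, $\mu>0$, $\gamma\ge0$, and $h\in C^2(\RR)$ satisfies, for some $c_h>1$,
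\begin{equation}\label{hyph}
\begin{gathered}
\|h\|_{W^{2,\infty}(\RR)}+\sup_{r\in\RR}|rh'(r)|\le c_h,\\
c_h^{-1}\le 1+s\,rh''(r)\le c_h\quad\text{for all }r\in\RR,\ s\in[0,1].
\end{gathered}
\end{equation}

There are two difficulties: the heat source $\mu(\partial_t\chi)^2$ is merely integrable, and $\log u$ is singular. The analysis in \cite{bfl} omits the first term. Chiodaroli \cite{chio} kept it, added a viscosity $-\nu\Delta\partial_t\chi$ to \eqref{s3}, and solved the resulting problem by time discretization. Bonetti, Colli and Lauren\c cot \cite{bcl} then proved global existence for \eqref{s1}--\eqref{s7} when $N\le3$. They start from Chiodaroli's solutions, approximate $\gamma$ and the three initial data, derive six a priori estimates, and let $\nu\to0$. A different model, which includes strain and hysteresis, is treated by time discretization in \cite{rt}.

We prove the theorem of \cite{bcl} without approximating the coupled system and without using any result of \cite{bcl} or \cite{chio}. Once $\theta$ and $\log p$ are frozen, the equations can be solved one after another. Three observations then allow us to apply Schauder's theorem.
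\begin{enumerate}
\item The energy balance becomes a \emph{linear} equation for $e$. Existence for $L^1$ data and continuous dependence both follow from one bound on its solution operator.
\item The estimate that bounds $p$ in $L^2(Q)$ also applies to differences. Hence $p$ depends continuously on $\chi$, and the mass balance needs no compactness argument of its own.
\item The bound on $p$ does not involve $\chi$, and it controls $(\log p)^+$. This positive part suffices to control $\nabla\chi$, which in turn controls all of $\log p$. Thus the estimates never feed back on themselves, and they give an invariant set directly.
\end{enumerate}

The individual estimates have known sources. Testing the mass balance by $p$ and by $1-1/u$, and obtaining strong convergence of $\partial_t\chi$ from an energy identity, are taken from \cite{bcl}. The $L^2$ stability of $\partial_tu=\Delta(mu)$ with respect to $m$ belongs to the duality method of Pierre and Schmitt \cite{ps}, and was established on the torus by Moussa \cite{moussa}; see also \cite{bmm}. The estimate for $L^1$ data is due to Boccardo and Gallou\"et \cite{bg}, and we derive it with the usual power-type test function (cf.\ \cite{bdgo}). Fixed point schemes containing a heat equation with $L^1$ data are familiar in thermoviscoelasticity \cite{blg,zimmer}. What we add is the decoupling and the invariant set.

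The theorem is stated in Section~\ref{main} and split into three auxiliary problems in Section~\ref{dec}. These are solved in Sections~\ref{est} and~\ref{lim}, and Section~\ref{fix} produces the fixed point.

\section{Main result}\label{main}

We work with the spaces
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_nv=0\text{ on }\Gamma\},
\]
where $V\subset H\subset V'$ as usual, and with the operators $A_\gamma,A:V\to V'$ given by
\[
\langle A_\gamma v,w\rangle:=\int_\Omega\nabla v\cdot\nabla w\,dx+\gamma\int_\Gamma vw\,d\sigma,\qquad A:=A_0.
\]
A pair $(r,q)$ is called \emph{admissible} if
\[
1\le r<\frac{N+2}{N},\qquad 1<q<\frac{N+2}{N+1}.
\]
Then $q':=q/(q-1)>N+2$, so that $L^1(\Omega)\subset(W^{1,q'}(\Omega))'$, and $A$ extends to an operator from $W^{1,q}(\Omega)$ to $(W^{1,q'}(\Omega))'$. We write $(1*p)(t):=\int_0^tp(s)\,ds$ and $s^\pm:=\max\{\pm s,0\}$. For $v\in V$ we put
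\[
J(v):=\int_\Omega\int_0^{v(x)}\log(1+s)\,ds\,dx\quad\text{if }0\le v\le1,
\qquad J(v):=+\infty\quad\text{otherwise},
\]
and $\partial_{V,V'}J$ denotes the subdifferential of $J$ from $V$ to $V'$.

By \eqref{hyph}, the functions $h$, $g$ and $g'$ are bounded by $c_h$, and $c_h^{-1}\le\partial_1\psi\le c_h$ on $\RR\times[0,1]$. Hence $\psi$ has an inverse $\psi^{-1}$ with respect to its first variable, and $\psi^{-1}$ is Lipschitz continuous on $\RR\times[0,1]$. The initial data are subject to
\begin{equation}\label{data}
\begin{gathered}
e_0\in L^1(\Omega),\qquad \chi_0\in V,\quad 0\le\chi_0\le1,\\
u_0\in L^1(\Omega)\cap V',\quad u_0>0,\quad\log u_0\in L^1(\Omega).
\end{gathered}
\end{equation}
The notion of solution is that of \cite{bcl}.

\begin{definition}\label{def}
A weak solution of \eqref{s1}--\eqref{s7} is a sextuple $(e,\theta,\chi,\xi,u,p)$ such that, for some $1<q<(N+2)/(N+1)$,
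\begin{gather*}
e,\theta\in L^q(0,T;W^{1,q}(\Omega)),\qquad \partial_te\in L^1(0,T;(W^{1,q'}(\Omega))'),\\
\chi\in H^1(0,T;H)\cap L^2(0,T;V),\qquad\xi\in L^2(0,T;V'),\\
u\in L^\infty(0,T;V')\cap L^2(Q),\quad u>0\text{ a.e.},\quad p\in L^2(Q),\quad 1*p\in L^\infty(0,T;V),
\end{gather*}
the conditions $e(0)=e_0$ and $\chi(0)=\chi_0$ hold, and, a.e.\ in $(0,T)$,
\begin{gather}
\partial_te+A\theta=-h(\theta)\partial_t\chi+\mu(\partial_t\chi)^2\ \text{ in }(W^{1,q'}(\Omega))',\qquad e=\psi(\theta,\chi),\label{w1}\\
\mu\,\partial_t\chi+A\chi+\xi=h(\theta)-\log u\ \text{ in }V',\qquad\xi\in\partial_{V,V'}J(\chi),\label{w2}\\
u+A_\gamma(1*p)=u_0\ \text{ in }V',\qquad p=(1+\chi)u.\label{w3}
\end{gather}
\end{definition}

\begin{theorem}\label{thm}
Let $\mu>0$ and $\gamma\ge0$, and assume \eqref{hyph} and \eqref{data}. Then \eqref{s1}--\eqref{s7} has a weak solution such that, for all admissible $(r,q)$,
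\begin{gather}
e,\theta\in L^\infty(0,T;L^1(\Omega))\cap L^r(Q)\cap L^q(0,T;W^{1,q}(\Omega)),\label{r1}\\
\chi\in C^0([0,T];V)\cap L^2(0,T;W),\qquad\xi\in L^2(0,T;H),\label{r2}\\
u,\ \log u\in L^\infty(0,T;L^1(\Omega)),\qquad\log u\in L^2(0,T;V).\label{r3}
\end{gather}
\end{theorem}

\begin{remark}\rm
The case $q=1$ of \eqref{r1} follows at once, so for $N\le3$ this is the existence theorem of \cite{bcl} in full. We do not revisit the complementary results of that paper on positivity of $\theta$, decay and steady states.
\end{remark}

Below, $C$ stands for constants that depend only on $\Omega$, $T$, $\mu$, $\gamma$, $c_h$, the initial data and, where they occur, $r$ and $q$.

\section{Decoupling of the problem}\label{dec}

Since $\log p=\log u+\log(1+\chi)$, relations \eqref{s3}--\eqref{s4} form an obstacle problem with right-hand side $h(\theta)-\log p$. We first prescribe this right-hand side. Recall that $H^1(Q)=H^1(0,T;H)\cap L^2(0,T;V)$.

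\begin{proposition}\label{P1}
For each $f\in L^2(Q)$ there is a unique pair $(\chi,\omega)$, with $\chi\in H^1(Q)\cap C^0([0,T];V)\cap L^2(0,T;W)$ and $\omega\in L^2(Q)$, such that
\begin{equation}\label{obst}
\mu\,\partial_t\chi+A\chi+\omega=f,\quad\omega\in\partial I_{[0,1]}(\chi)\quad\text{a.e.\ in }Q,\qquad\chi(0)=\chi_0.
\end{equation}
The map $f\mapsto\chi$ is continuous from $L^2(Q)$ to $H^1(Q)$, and
\begin{equation}\label{bchi}
\|\partial_t\chi\|_{L^2(Q)}\le C\big(1+\|f\|_{L^2(Q)}\big),\qquad
\|\nabla\chi\|_{L^2(Q)}^2\le C+\|f^-\|_{L^1(Q)}.
\end{equation}
\end{proposition}

Next we prescribe $\chi$ in the mass balance. Let $\mathcal C$ be the set of all $\chi\in L^2(0,T;V)$ with $0\le\chi\le1$.

\begin{proposition}\label{P2}
For each $\chi\in\mathcal C$, problem \eqref{w3} has a unique solution $(u,p)\in L^2(Q)^2$ with $1*p\in L^\infty(0,T;V)$. It satisfies $u>0$ a.e., \eqref{r3}, and
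\begin{gather}
\|p\|_{L^2(Q)}\le C,\label{bp}\\
\|\log u\|_{L^\infty(0,T;L^1(\Omega))}+\|\nabla\log u\|^2_{L^2(Q)}\le C\big(1+\|\nabla\chi\|_{L^2(Q)}^2\big).\label{blog}
\end{gather}
If $\chi_n,\chi\in\mathcal C$ and $\chi_n\to\chi$ a.e., the corresponding pressures satisfy $p_n\to p$ in $L^2(Q)$.
\end{proposition}

Finally, \eqref{s2} gives $\nabla\theta=a\,(\nabla e+g(\theta)\nabla\chi)$ with $a=1/\partial_1\psi(\theta,\chi)$. This leads to the linear problem
\begin{equation}\label{lin}
\langle\partial_tw,v\rangle+\int_\Omega(a\nabla w+G)\cdot\nabla v\,dx=\int_\Omega Fv\,dx,\qquad w(0)=w_0.
\end{equation}
We take $a$ in the set $\mathcal A$ of measurable functions $Q\to[c_h^{-1},c_h]$, and $d=(w_0,F,G)$ in $D:=L^1(\Omega)\times L^1(Q)\times L^2(Q)^N$, with the sum norm. For admissible $(r,q)$, let $X_{r,q}$ be the Banach space of functions
\[
w\in C^0([0,T];L^1(\Omega))\cap L^r(Q)\cap L^q(0,T;W^{1,q}(\Omega))
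\]
such that $\partial_tw\in L^1(0,T;(W^{1,q'}(\Omega))')$.

\begin{proposition}\label{P3}
There are linear maps $S_a:D\to L^1(Q)$, $a\in\mathcal A$, with the following properties for all admissible $(r,q)$. The function $w=S_ad$ satisfies
\begin{equation}\label{bS}
\|S_ad\|_{X_{r,q}}\le C\|d\|_D
\end{equation}
and solves \eqref{lin} for all $v\in W^{1,q'}(\Omega)$, a.e.\ in $(0,T)$. If $a_n,a\in\mathcal A$, $a_n\to a$ a.e., and $d_n\to d$ in $D$, then $S_{a_n}d_n\to S_ad$ in $X_{r,q}$.
\end{proposition}

\section{A priori estimates}\label{est}

We use the following standard facts.

\smallskip\noindent
(a) \emph{The obstacle problem} \cite[Proposition~2.17 and Theorem~3.6]{Brezis}. Define a convex lower semicontinuous function on $H$ by $\varphi(v):=\frac12\|\nabla v\|_H^2$ if $v\in V$ and $0\le v\le1$, and $\varphi(v):=+\infty$ otherwise. As the resolvents of $A$ preserve the constraint, $y\in\partial\varphi(v)$ holds if and only if $v\in W$ and $y-Av\in\partial I_{[0,1]}(v)$ a.e., and then $\|Av\|_H\le\|y\|_H$. For $f\in L^2(Q)$, the problem $\mu\,\partial_t\chi+\partial\varphi(\chi)\ni f$, $\chi(0)=\chi_0$, has a unique solution in $H^1(0,T;H)$, and
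\begin{equation}\label{energy}
\mu\|\partial_t\chi\|_{L^2(Q)}^2+\varphi(\chi(T))=\varphi(\chi_0)+\iint_Qf\,\partial_t\chi\,dx\,dt.
\end{equation}

\smallskip\noindent
(b) \emph{Linear equations} \cite[Chapter~3]{LM}. Let $B(t):V\to V'$ be linear, uniformly bounded and weakly measurable in $t$, with $\langle B(t)v,v\rangle\ge c\|v\|_V^2-c'\|v\|_H^2$ for some $c,c'>0$. For $b\in L^2(0,T;V')$ and $v_0\in H$, the problem $\partial_tv+Bv=b$, $v(0)=v_0$, has a unique solution in $H^1(0,T;V')\cap L^2(0,T;V)\subset C^0([0,T];H)$. Functions in this space obey the chain rule $\frac d{dt}\int_\Omega j(v)\,dx=\langle\partial_tv,j'(v)\rangle$ whenever $j'$ is Lipschitz continuous.

\smallskip\noindent
(c) \emph{Interpolation.} For $s=1,2$, the Gagliardo--Nirenberg inequality
\[
\int_\Omega|v|^{2+2s/N}dx\le C\|v\|_V^2\,\|v\|_{L^s(\Omega)}^{2s/N}
\]
shows that bounded sets of $L^\infty(0,T;L^s(\Omega))\cap L^2(0,T;V)$ are bounded in $L^{2+2s/N}(Q)$. Also, $\|v\|_V\le C(\|\nabla v\|_H+\|v\|_{L^1(\Omega)})$.

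\step{First a priori estimate}
Let $\chi$ be given by (a), and set $\omega:=f-\mu\,\partial_t\chi-A\chi$. The first bound in \eqref{bchi} follows from \eqref{energy} and Young's inequality. By (a), $A\chi$ and $\omega$ lie in $L^2(Q)$. Hence $\chi\in L^2(0,T;W)$, and $\chi\in C^0([0,T];V)$ by interpolation. Now test \eqref{obst} by $\chi-1$. Since $\omega(\chi-1)\ge0$ and $f(\chi-1)\le f^-$, we obtain
\[
\|\nabla\chi\|^2_{L^2(Q)}\le\frac\mu2\|\chi_0-1\|_H^2+\|f^-\|_{L^1(Q)},
\]
which is the second bound in \eqref{bchi}.

\step{Second a priori estimate}
Let $m:Q\to[1,2]$ be measurable and $v_0\in V'$. Suppose that $v,z,k\in L^2(Q)$ and $Z:=1*z\in L^\infty(0,T;V)$ satisfy
\[
v+A_\gamma Z=v_0,\qquad z=mv+k.
\]
We claim that
\begin{equation}\label{dual}
\|v\|_{L^2(Q)}+\|z\|_{L^2(Q)}+\|Z\|_{L^\infty(0,T;V)}\le C\big(\|v_0\|_{V'}+\|k\|_{L^2(Q)}\big).
\end{equation}
In an orthonormal basis of $H$ made of eigenfunctions of $A_\gamma$, the equation reads $v_i+\lambda_iZ_i=v_{0i}$. Multiply by $z_i=Z_i'$, integrate in time and sum over $i$. For a.e.\ $t$ this gives
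\[
\int_0^t\!\!\int_\Omega vz\,dx\,ds+\frac12\langle A_\gamma Z(t),Z(t)\rangle=\langle v_0,Z(t)\rangle.
\]
We have $vz=(z^2-kz)/m\ge z^2/4-k^2/2$, and
\[
\|Z(t)\|_V\le\|\nabla Z(t)\|_H+\sqrt T\,\|z\|_{L^2(0,t;H)}.
\]
Young's inequality now yields \eqref{dual}.

\step{Third a priori estimate}
Suppose in addition that $\nabla m\in L^\infty(Q)^N$, and let $v_0\in H$ be positive with $\log v_0\in L^1(\Omega)$. Then (b) applies to $B(t)v:=A_\gamma(m(t)v)$ and provides a solution of
\begin{equation}\label{reg}
\partial_tv+A_\gamma(mv)=0,\qquad v(0)=v_0.
\end{equation}
Testing by $-v^-$ and using Gronwall's lemma shows that $v\ge0$. For $0<\varepsilon\le1$, put $y:=\log(v+\varepsilon)$ and test by $\zeta:=1-(v+\varepsilon)^{-1}$. On the boundary $mv\zeta\ge-2$, while in $Q$
\[
\nabla(mv)\cdot\nabla\zeta=m|\nabla y|^2+\frac v{v+\varepsilon}\nabla m\cdot\nabla y\ge\frac12|\nabla y|^2-\frac12|\nabla m|^2.
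\]
Therefore
\[
\int_\Omega(v-y)(t)\,dx+\frac12\int_0^t\|\nabla y\|_H^2\,ds
\le\int_\Omega(v_0-\log v_0)\,dx+\frac12\|\nabla m\|_{L^2(Q)}^2+2\gamma T|\Gamma|.
\]
As $s+|\log s|\le3(s-\log s)$ for $s>0$, we conclude that
\begin{equation}\label{entropy}
\begin{split}
\sup_t\int_\Omega(v+|y|)(t)\,dx&+\|\nabla y\|^2_{L^2(Q)}\\
&\le C\Big(1+\int_\Omega(v_0-\log v_0)\,dx+\|\nabla m\|^2_{L^2(Q)}\Big).
\end{split}
\end{equation}

\step{Fourth a priori estimate}
Let $a\in\mathcal A$ and $d\in D_0:=H\times L^2(Q)\times L^2(Q)^N$. Denote by $w=S_ad$ the solution of \eqref{lin}, with test functions $v\in V$, given by (b). We prove \eqref{bS} for these data. By linearity we may assume $\|d\|_D\le1$.

Admissibility means that $r$ and $q/(2-q)$ are smaller than $(N+2)/N$. So we can fix $\delta\in(0,1)$ with
\[
\rho:=(1-\delta)\frac{N+2}N\ge\max\Big\{r,\frac{(1+\delta)q}{2-q}\Big\}.
\]
Define $j$ by $j(0)=j'(0)=0$ and $j''(s)=(1+|s|)^{-1-\delta}$. Then $|j'|\le1/\delta$, $j''\le1$ and $|s|\le C(1+j(s))$. Test \eqref{lin} by $j'(w)$ and use $|G\cdot\nabla w|\le\frac a2|\nabla w|^2+\frac{c_h}2|G|^2$ to get
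\[
\int_\Omega j(w(t))\,dx+\frac1{2c_h}\int_0^t\!\!\int_\Omega\frac{|\nabla w|^2}{(1+|w|)^{1+\delta}}\,dx\,ds\le\frac1\delta+\frac{c_h}2.
\]
Thus $w$ is bounded in $C^0([0,T];L^1(\Omega))$, and $(1+|w|)^{(1-\delta)/2}$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By (c) with $s=2$, $w$ is bounded in $L^\rho(Q)$, hence in $L^r(Q)$ and $L^q(Q)$. Young's inequality
\[
|\nabla w|^q\le\frac{|\nabla w|^2}{(1+|w|)^{1+\delta}}+(1+|w|)^{(1+\delta)q/(2-q)}
\]
then bounds $\nabla w$ in $L^q(Q)$. The bound on $\partial_tw$ is read off from \eqref{lin}, because $W^{1,q'}(\Omega)\subset V\cap L^\infty(\Omega)$.

\section{Passage to the limit in the auxiliary problems}\label{lim}

\step{Proof of Proposition \ref{P1}}
Only continuity remains to be shown. Let $f_n\to f$ in $L^2(Q)$. Testing the difference of the equations by $\chi_n-\chi$ gives $\chi_n\to\chi$ in $C^0([0,T];H)\cap L^2(0,T;V)$. By \eqref{bchi}, $\partial_t\chi_n\to\partial_t\chi$ weakly in $L^2(Q)$. From \eqref{energy} and the lower semicontinuity of $\varphi$ we get
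\[
\limsup_{n\to\infty}\mu\|\partial_t\chi_n\|^2_{L^2(Q)}\le\varphi(\chi_0)-\varphi(\chi(T))+\iint_Qf\,\partial_t\chi\,dx\,dt=\mu\|\partial_t\chi\|^2_{L^2(Q)},
\]
so the convergence is strong.\QED

\step{Proof of Proposition \ref{P2}}
Estimate \eqref{dual} with $k=0$ gives \eqref{bp}. Applied to the difference of two solutions, with $m=1+\chi_1$ and $k=(\chi_1-\chi_2)u_2$, it gives
\[
\|p_1-p_2\|_{L^2(Q)}\le C\|(\chi_1-\chi_2)u_2\|_{L^2(Q)}.
\]
This proves uniqueness and, by dominated convergence, the last assertion.

To construct a solution we use the Neumann heat semigroup $R_n:=\exp(-A/n)$. It has a smooth, symmetric, nonnegative kernel of unit mass, it does not increase $\|\nabla\cdot\|_H$, and it tends strongly to the identity in $H$ and in $V'$. Set $m_n:=1+R_n\chi$ and $u_{0n}:=R_nu_0$. Then $1\le m_n\le2$, $\nabla m_n$ is a bounded function, $u_{0n}$ is smooth and positive, and
\begin{equation}\label{jensen}
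\|\nabla m_n\|_{L^2(Q)}\le\|\nabla\chi\|_{L^2(Q)},\qquad
\int_\Omega(u_{0n}-\log u_{0n})\,dx\le\int_\Omega(u_0-\log u_0)\,dx,
\end{equation}
the latter by Jensen's inequality. Let $u_n\ge0$ solve \eqref{reg} with coefficient $m_n$ and datum $u_{0n}$, so that $u_n+A_\gamma(1*(m_nu_n))=u_{0n}$.

By \eqref{dual}, $u_n$ is bounded in $L^2(Q)$ and $1*(m_nu_n)$ in $L^\infty(0,T;V)$. Along a subsequence, $m_n\to1+\chi$ a.e.\ and $u_n\to u$ weakly in $L^2(Q)$. Hence $m_nu_n\to p:=(1+\chi)u$ weakly, and $(u,p)$ solves \eqref{w3} with $1*p\in L^\infty(0,T;V)$. Now apply \eqref{dual} to $v=u_n-u$, with $m=m_n$, $k=(m_n-1-\chi)u$ and $v_0=u_{0n}-u_0$. It follows that $u_n\to u$ strongly in $L^2(Q)$, and a.e.\ along a further subsequence.

Finally, use \eqref{entropy} with $\varepsilon=1/n$. By \eqref{jensen}, its right-hand side is at most $C(1+\|\nabla\chi\|^2_{L^2(Q)})$. Fatou's lemma shows that $u>0$ a.e.\ and bounds $u$ and $\log u$ in $L^\infty(0,T;L^1(\Omega))$ by this quantity. The functions $\log(u_n+1/n)$ are bounded in $L^2(0,T;V)$ and converge a.e.\ to $\log u$, so they converge weakly in that space. This gives \eqref{r3} and \eqref{blog}.\QED

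\step{Proof of Proposition \ref{P3}}
By the fourth estimate, $S_a$ extends by continuity from the dense subspace $D_0$ to $D$. The extension does not depend on $(r,q)$, and it still satisfies \eqref{lin} and \eqref{bS}. Let $a_n\to a$ a.e. If $d\in D_0$ and $w=S_ad$, then $\nabla w\in L^2(Q)^N$, and
\[
S_{a_n}d-S_ad=S_{a_n}\big(0,0,(a_n-a)\nabla w\big)\to0\quad\text{in }X_{r,q}
\]
by \eqref{bS} and dominated convergence. Since \eqref{bS} is uniform in $a$, the convergence extends to all $d\in D$, and to sequences $d_n\to d$.\QED

\section{Fixed point argument}\label{fix}

We now prove Theorem~\ref{thm}. Given $(\vartheta,\ell)\in E:=L^1(Q)\times L^2(Q)$, let $(\chi,\omega)$ solve \eqref{obst} with $f:=h(\vartheta)-\ell$, and let $(u,p)$ solve \eqref{w3} for this $\chi$. Then set
\begin{gather*}
a:=\frac1{\partial_1\psi(\vartheta,\chi)}\in\mathcal A,\qquad
F:=\mu(\partial_t\chi)^2-h(\vartheta)\partial_t\chi,\qquad
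G:=a\,g(\vartheta)\nabla\chi,\\
e:=S_a(e_0,F,G),\qquad\theta:=\psi^{-1}(e,\chi),\qquad
\Lambda(\vartheta,\ell):=(\theta,\log p)\in E.
\end{gather*}

\step{An invariant set}
Since $(\log p)^+\le p$, estimate \eqref{bp} provides a constant $M_1$ such that $\|(\log p)^+\|_{L^1(Q)}\le M_1$ for every $(\vartheta,\ell)\in E$. Suppose that $\|\ell^+\|_{L^1(Q)}\le M_1$. As $f^-\le c_h+\ell^+$, estimate \eqref{bchi} bounds $\nabla\chi$ in $L^2(Q)$. Then \eqref{blog} and (c) with $s=1$ bound $\log u$ in $L^{2+2/N}(Q)$. Because $0\le\log p-\log u\le\log2$, we get $\|\log p\|_{L^{2+2/N}(Q)}\le M_2$, with $M_2$ depending only on $M_1$ and the data. Consequently $\Lambda$ maps
\[
K:=\big\{(\vartheta,\ell)\in E:\ \|\ell^+\|_{L^1(Q)}\le M_1,\ \|\ell\|_{L^{2+2/N}(Q)}\le M_2\big\}
\]
into itself. This set is nonempty, convex and closed in $E$.

\step{Compactness}
Take a sequence $(\vartheta_n,\ell_n)$ in $K$, and mark the associated functions with the index $n$. We pass to subsequences without relabelling. By \eqref{bchi}, $\chi_n$ is bounded in $H^1(Q)$, so it converges in $L^2(Q)$ and a.e.\ to some $\chi\in\mathcal C$. By Proposition~\ref{P2}, $p_n$ converges in $L^2(Q)$ and a.e.\ to the pressure $p>0$ associated with $\chi$. Thus $\log p_n\to\log p$ a.e., and also in $L^2(Q)$ thanks to the bound in $L^{2+2/N}(Q)$.

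Moreover, $(e_0,F_n,G_n)$ is bounded in $D$, so $e_n$ is bounded in $X_{r,q}$. Bounded sets of $L^q(0,T;W^{1,q}(\Omega))$ whose time derivatives are bounded in $L^1(0,T;(W^{1,q'}(\Omega))')$ are relatively compact in $L^q(Q)$ \cite[Corollary~4]{Simon}. Hence $e_n$ converges in $L^1(Q)$, and so does $\theta_n=\psi^{-1}(e_n,\chi_n)$. This shows that $\Lambda(K)$ is relatively compact in $E$.

\step{Continuity}
Suppose in addition that $(\vartheta_n,\ell_n)\to(\vartheta,\ell)$ in $E$. We may assume that $\vartheta_n\to\vartheta$ a.e., whence $f_n\to f$ in $L^2(Q)$. By Proposition~\ref{P1}, the limit $\chi$ above is the function associated with $(\vartheta,\ell)$, and $\chi_n\to\chi$ strongly in $H^1(Q)$. Since $h$, $g$ and $\partial_1\psi$ are bounded and continuous, it follows that
\[
a_n\to a\ \text{ a.e.},\qquad F_n\to F\ \text{ in }L^1(Q),\qquad G_n\to G\ \text{ in }L^2(Q)^N.
\]
Proposition~\ref{P3} gives $e_n\to e$, and therefore $\Lambda(\vartheta_n,\ell_n)\to\Lambda(\vartheta,\ell)$ in $E$. The argument applies to any subsequence of the original sequence, so $\Lambda$ is continuous on $K$.

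\step{Conclusion}
By Schauder's theorem, a continuous self-map with relatively compact range of a nonempty closed convex set in a Banach space has a fixed point. So there is $(\vartheta,\ell)\in K$ with $\vartheta=\theta$ and $\ell=\log p$.

Put $\xi:=\omega+\log(1+\chi)$. Then \eqref{obst} becomes \eqref{s3}--\eqref{s4} a.e.\ in $Q$, and \eqref{r2} holds. Integrating the pointwise subgradient inequality over $\Omega$ gives $\xi\in\partial_{V,V'}J(\chi)$, so \eqref{w2} is satisfied. Proposition~\ref{P2} gives \eqref{w3} and \eqref{r3}, and $u=u_0-A_\gamma(1*p)$ lies in $L^\infty(0,T;V')$.

By Proposition~\ref{P3}, $e(0)=e_0$ and $e\in X_{r,q}$ for all admissible $(r,q)$. Since $|\theta-e|\le c_h$ and $\psi^{-1}$ is Lipschitz continuous, $\theta$ satisfies \eqref{r1} as well. Differentiating $e=\theta-\chi g(\theta)$ in space, we find
\[
a\nabla e+G=a\big(\nabla e+g(\theta)\nabla\chi\big)=a\,\partial_1\psi(\theta,\chi)\nabla\theta=\nabla\theta.
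\]
Thus \eqref{lin} with $w=e$ is exactly \eqref{w1}, and Theorem~\ref{thm} is proved.\QED

\begin{thebibliography}{99}

\bibitem{bmm}
V. Bansaye, A. Moussa, and F. Mu\~noz-Hern\'andez,
Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach,
arXiv:2109.07146.

\bibitem{blg}
D. Blanchard, O. Guib\'e,
Existence of a solution for a nonlinear system in thermoviscoelasticity,
{\it Adv. Differential Equations} 5 (2000) 1221--1252.

\bibitem{bdgo}
L. Boccardo, A. Dall'Aglio, T. Gallou\"et, and L. Orsina,
Nonlinear parabolic equations with measure data,
{\it J. Funct. Anal.} 147 (1997) 237--258.

\bibitem{bg}
L. Boccardo, T. Gallou\"et,
Nonlinear elliptic and parabolic equations involving measure data,
{\it J. Funct. Anal.} 87 (1989) 149--169.

\bibitem{bcl}
E. Bonetti, P. Colli, and Ph. Lauren\c cot,
Global existence for a hydrogen storage model with full energy balance,
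{\it Nonlinear Anal.} 75 (2012) 3558--3573; arXiv:1108.1332.

\bibitem{bfl}
E. Bonetti, M. Fr\'emond, and C. Lexcellent,
Hydrogen storage: modeling and analytical results,
{\it Appl. Math. Optim.} 55 (2007) 31--59.

\bibitem{Brezis}
H. Brezis,
``Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert'',
North-Holland, Amsterdam, 1973.

\bibitem{chio}
E. Chiodaroli,
A dissipative model for hydrogen storage: existence and regularity results,
{\it Math. Methods Appl. Sci.} 34 (2011) 642--669.

\bibitem{Fremond}
M. Fr\'emond,
``Non-smooth Thermomechanics'',
Springer-Verlag, Berlin, 2002.

\bibitem{LM}
J.-L. Lions, E. Magenes,
``Non-homogeneous boundary value problems and applications'', Vol.~I,
Springer-Verlag, Berlin, 1972.

\bibitem{moussa}
A. Moussa,
From non-local to classical SKT systems: triangular case with bounded coefficients,
arXiv:1711.08662.

\bibitem{ps}
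M. Pierre, D. Schmitt,
Blowup in reaction-diffusion systems with dissipation of mass,
{\it SIAM J. Math. Anal.} 28 (1997) 259--269.

\bibitem{rt}
T. Roub\'\i\v cek, G. Tomassetti,
Thermomechanics of hydrogen storage in metallic hydrides: modeling and analysis,
arXiv:1309.3227.

\bibitem{Simon}
J. Simon,
Compact sets in the space $L^p(0,T;B)$,
{\it Ann. Mat. Pura Appl.} 146 (1987) 65--96.

\bibitem{zimmer}
J. Zimmer,
Global existence for a nonlinear system in thermoviscoelasticity with nonconvex energy,
{\it J. Math. Anal. Appl.} 292 (2004) 589--604.

\end{thebibliography}
\end{document}
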